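\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[The Baudoin--Coutin expansion]{An elementary proof of the Baudoin--Coutin expansion for equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baudoin and Coutin on the small time expansion of $\E f(X_t)$, where $X$ solves a differential equation driven by a fractional Brownian motion with Hurst parameter $H>\frac13$. Once truncated, the Taylor remainder satisfies a linear inequality with constant coefficients under concatenation of paths. Its expectation is then bounded by induction on the dyadic level of the polygonal approximation. Apart from the construction of the solution, the proof uses only calculus and Gaussian moments.
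\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$. Its coordinates are independent centered Gaussian processes, each with covariance
\[
R(s,t)=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right).
\]
Write $\mathcal C_b^\infty$ for the smooth functions on $\R^n$ that are bounded together with all their derivatives. Let $V_1,\dots,V_d$ be vector fields with coefficients in $\mathcal C_b^\infty$, regarded also as first order differential operators. We consider
\begin{equation}\label{sde}
X_t^x=x+\sum_{i=1}^d\int_0^tV_i(X_s^x)\,dB_s^i,
\qquad
\mathbf P_tf(x)=\E f(X_t^x).
\end{equation}

By a \emph{path} we mean a continuous piecewise linear map $w:[0,T]\to\R^d$ with $w_0=0$. Let $\Phi_w(x)$ be the terminal value of the solution of the ordinary differential equation $\dot x_u=\sum_iV_i(x_u)\dot w^i_u$, $x_0=x$. Let $B^{m,t}$ be the path on $[0,t]$ that interpolates $B$ at the times $jt2^{-m}$, and put $B^m=B^{m,1}$. For $H>\frac14$, the solution of \eqref{sde}, in the Young or rough path sense, is the limit of these approximations: for every $t>0$ and $x\in\R^n$,
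\begin{equation}\label{def}
X_t^x=\lim_{m\to\infty}\Phi_{B^{m,t}}(x)\quad\text{in probability}.
\end{equation}
This is the construction of Coutin and Qian \cite{CQ}; see \cite[Chapters 10 and 15]{FVbook} for general subdivisions. The reader may take \eqref{def} as the definition of $X$. We use it once, without any rate, and we quote nothing else from rough path theory.

We shall prove the following theorem of Baudoin and Coutin \cite[Theorem 1]{BC}. They state it at a fixed point $x$, for compactly supported $f$, with remainder $o(t^{(2N+1)H})$.

\begin{theorem}\label{main}
Let $H>\frac13$. There are differential operators $\Gamma_k^H$, $k\ge0$, with the following properties.
\begin{enumerate}
\item For $f\in\mathcal C_b^\infty$ and $N\ge0$ there is a constant $C$ such that
\[
\Big\|\mathbf P_tf-\sum_{k=0}^Nt^{2kH}\Gamma_k^Hf\Big\|_\infty\le Ct^{(2N+2)H},\qquad 0<t\le1.
\]
\item $\Gamma_1^H=\frac12\sum_iV_i^2$.
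\item With $\beta(a,b)=\int_0^1u^{a-1}(1-u)^{b-1}du$,
\begin{align*}
\Gamma_2^H={}&\frac H4\beta(2H,2H)\sum_{i,j}V_i^2V_j^2+\frac{2H-1}{8(4H-1)}\sum_{i,j}V_iV_j^2V_i\\
&+\Big(\frac{H}{4(4H-1)}-\frac H4\beta(2H,2H)\Big)\sum_{i,j}(V_iV_j)^2.
\end{align*}
\item Each $\Gamma_k^H$ is a homogeneous polynomial of degree $2k$ in $V_1,\dots,V_d$.
\item If the $V_i$ commute, or if $H=\frac12$, then $\Gamma_k^H=\frac1{2^kk!}\big(\sum_iV_i^2\big)^k$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs known to us bound the Taylor remainder path by path, in terms of a rough path norm of $B$, and then integrate. In \cite{BC} the bound comes from following the constants through the construction of the It\^o map. Neuenkirch, Nourdin, R\"o{\ss}ler and Tindel \cite{NNRT} use controlled paths; they allow a drift and already obtain a remainder of the order stated in (1). The shortest route we know is through the Euler estimates of Davie \cite{Da}. These were extended to all orders by Friz and Victoir \cite{FV}, using sub-Riemannian geodesics, and by Bailleul \cite{Ba}, using the logarithm of the signature. See \cite{ABZ} for recent a priori bounds based on trees and sewing. Besides its deterministic estimate, this route needs Lyons' extension theorem \cite{Ly} and the moments of the rough path norm of $B$, which come from a Kolmogorov type theorem.
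\end{remark}

\begin{remark}
Our proof shares with \cite{Da,FV,Ba} the idea of cutting the path in two, and the splitting \eqref{split} is the one used in \cite[Section 2]{Ba}. The difference is that we take expectations \emph{before} iterating. Truncating the error at $1$ makes this possible, because it yields an inequality that is linear, has constant coefficients and holds for all paths (Proposition \ref{linear}). We have not seen this step elsewhere. No supremum over time intervals then appears, so H\"older norms, $p$-variation and Kolmogorov's criterion are not needed. A dilation argument (Lemma \ref{dilation}) takes the place of geodesics, Lie series or trees. Finally, the one Gaussian estimate required, a bound on the variance of the double integrals, is a by-product of the computation of $\Gamma_2^H$.
\end{remark}

We use the following notation. For a word $I=(i_1,\dots,i_k)$ of length $|I|=k$ and a path $w$ on $[0,T]$, put
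\[
V_I=V_{i_1}\cdots V_{i_k},\qquad
S^I(w)=\int_{0<u_1<\dots<u_k<T}dw^{i_1}_{u_1}\cdots dw^{i_k}_{u_k}.
\]
For the empty word, $V_I$ is the identity operator and $S^I=1$. For a segment with increment $\xi$ we have $S^I=\xi^{i_1}\cdots\xi^{i_k}/k!$. If $w*w'$ denotes $w$ followed by $w'$, then
\begin{equation}\label{chen}
\Phi_{w*w'}=\Phi_{w'}\circ\Phi_w,\qquad S^I(w*w')=\sum_{JK=I}S^J(w)S^K(w').
\end{equation}
The second formula, Chen's identity, is obtained by cutting the simplex at the junction time. Self-similarity and stationarity of the increments of $B$ give two more facts.
\begin{itemize}
\item \emph{Scaling.} Up to a linear change of time, which affects neither $\Phi$ nor $S^I$, the path $B^{m,t}$ has the law of $t^HB^m$.
\item \emph{Halving.} $B^{m+1,t}=w*w'$, where each of $w$ and $w'$ has the law of $B^{m,t/2}$.
\end{itemize}
The operators $\Gamma_k^H$ will be obtained as limits of
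\begin{equation}\label{gammam}
\Gamma_{k,m}=\sum_{|I|=2k}\E\big(S^I(B^m)\big)V_I.
\end{equation}
Constants $C$ may change from line to line. They never depend on $m$, on a time variable, on a point of $\R^n$ or on a path.

\section{Commutative and Brownian cases}

We begin with the two cases in assertion (5). The Brownian formula is due to Fawcett; see \cite{LV}.

\begin{proposition}\label{special}
Let $L=\frac12\sum_iV_i^2$. If the $V_i$ commute, then $\Gamma_{k,m}=L^k/k!$ for all $m$. If $H=\frac12$, then $\Gamma_{k,m}\to L^k/k!$ coefficient by coefficient.
\end{proposition}

\begin{proof}
If the $V_i$ commute, the integrand in $\sum_{|I|=2k}S^I(B^m)V_I$ is symmetric in the $2k$ time variables. The sum therefore equals $(\sum_iB_1^iV_i)^{2k}/(2k)!$. Now substitute $V_i$ for $z_i$ in the polynomial identity
\[
\E\Big(\sum_iB_1^iz_i\Big)^{2k}=\frac{(2k)!}{2^kk!}\Big(\sum_iz_i^2\Big)^k.
\]

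Let $H=\frac12$. We work in the finite dimensional algebra of polynomials in noncommuting letters $e_1,\dots,e_d$, modulo terms of degree greater than $2k$. By \eqref{chen}, $S(w)=\sum_IS^I(w)e_I$ is multiplicative under concatenation, and it equals $\exp(\sum_i\xi^ie_i)$ for a segment. The $M=2^m$ increments of $B^m$ are independent centered Gaussian vectors with covariance $M^{-1}$ times the identity. Hence
\[
\E S(B^m)=\Big(1+\frac1{2M}\sum_ie_i^2+O(M^{-2})\Big)^M\longrightarrow\exp\Big(\frac12\sum_ie_i^2\Big).\qedhere
\]
\end{proof}

\section{Small time expansion of $\mathbf P_t$}\label{expansion}

In this section $H>\frac13$. The iterated integrals and the Taylor remainder are both estimated by the following observation.

\begin{lemma}\label{halving}
Let $0\le\kappa<2^\theta$ and $A\ge0$. Suppose that for all $t>0$ and $m\ge0$,
\[
r_0(t)\le At^\theta,\qquad r_{m+1}(t)\le\kappa\,r_m(t/2)+At^\theta.
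\]
Then $r_m(t)\le Kt^\theta$ for all $m$ and $t$, where $K=A/(1-\kappa2^{-\theta})$.
\end{lemma}

\begin{proof}
Use induction on $m$, noting that $A\le K$ and $\kappa2^{-\theta}K+A=K$.
\end{proof}

The next proof uses Corollary \ref{area} of Section \ref{coefficients}; that section is independent of this one. The induction in it is a moment version of the argument behind Lyons' extension theorem.

\begin{proposition}\label{moments}
For every word $I$ and every $q\in[2,\infty)$,
\[
\|S^I(B^{m,t})\|_{L^q}\le Ct^{|I|H},\qquad m\ge0,\quad t>0.
\]
\end{proposition}

\begin{proof}
For the words $(i)$ and $(i,i)$ the integrals are $B_t^i$ and $\frac12(B_t^i)^2$, and the claim is clear. For $I=(i,j)$ with $i\ne j$, scaling reduces it to a bound on $Z=S^{ij}(B^m)$. Conditionally on the $i$th coordinate of $B$, the variable $Z$ is centered Gaussian. Its conditional variance is a nonnegative quadratic form in finitely many values of that coordinate, hence a finite sum $\sum_lG_l^2$ with each $G_l$ centered Gaussian. If $\sigma_q$ is the $L^q$ norm of a standard Gaussian variable, then
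\[
\|Z\|_{L^q}^2=\sigma_q^2\Big\|\sum_lG_l^2\Big\|_{L^{q/2}}\le\sigma_q^4\sum_l\E G_l^2=\sigma_q^4\,\E Z^2.
\]
This is bounded in $m$ by Corollary \ref{area}.

Now let $|I|\ge3$, and assume the claim for all shorter words and all $q$. Put $r_m(t)=\|S^I(B^{m,t})\|_{L^q}$. Since $B^{0,t}$ is a segment, $r_0(t)\le Ct^{|I|H}$. Apply \eqref{chen} to the two halves of $B^{m+1,t}$, and use the Cauchy--Schwarz inequality on the terms in which $J$ and $K$ are both nonempty. This gives
\[
r_{m+1}(t)\le2r_m(t/2)+Ct^{|I|H}.
\]
Lemma \ref{halving} applies, because $|I|H>1$.
\end{proof}

The next two statements are deterministic. Fix $f\in\mathcal C_b^\infty$ and an integer $p\ge1$. With $\id$ the identity map of $\R^n$, set
\[
T_wg=\sum_{|I|\le p}S^I(w)V_Ig,\qquad\Psi_w=T_w\id,\qquad\|w\|=\max_{1\le|I|\le p}|S^I(w)|^{1/|I|}.
\]
Thus $\Psi_w$ is the Taylor approximation of $\Phi_w$. Its Lipschitz constant satisfies
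\begin{equation}\label{lip}
\Lip(\Psi_w)\le1+C\|w\|\qquad\text{if }\|w\|\le1.
\end{equation}
Let $g=f$ or $g=\id$. Iterating the formula $g(x_u)=g(x)+\sum_i\int_0^uV_ig(x_s)\,dw_s^i$ expresses $g\circ\Phi_w-T_wg$ as a sum of $(p+1)$-fold integrals of the bounded functions $V_Ig$, $|I|=p+1$. Hence, if $\ell(w)$ is the length of $w$,
\begin{equation}\label{crude}
\|g\circ\Phi_w-T_wg\|_\infty\le C\ell(w)^{p+1}.
\end{equation}
Also, inserting $\Psi_{w'}\circ\Phi_w$ between $\Phi_{w'}\circ\Phi_w$ and $\Psi_{w'}\circ\Psi_w$ gives
\begin{equation}\label{split}
\|\Phi_{w*w'}-\Psi_{w'}\circ\Psi_w\|_\infty\le\|\Phi_{w'}-\Psi_{w'}\|_\infty+\Lip(\Psi_{w'})\,\|\Phi_w-\Psi_w\|_\infty.
\end{equation}

The length of $B^{m,t}$ is not bounded in $m$, so \eqref{crude} cannot be applied to it directly. However, \eqref{crude} shows that certain Taylor coefficients vanish, and for that purpose the length is irrelevant.

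\begin{lemma}\label{dilation}
If $\|w\|,\|w'\|\le\lambda\le1$, then
\[
\|\Psi_{w'}\circ\Psi_w-\Psi_{w*w'}\|_\infty\le C\lambda^{p+1},\qquad
\|f\circ\Psi_w-T_wf\|_\infty\le C\lambda^{p+1}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\lambda>0$. Put $\bar w=w/\lambda$ and $\bar w'=w'/\lambda$, and fix $x$. For $z\in[0,1]$, let $G(z)$ be either of
\[
\Psi_{z\bar w'}(\Psi_{z\bar w}(x))-\Psi_{z(\bar w*\bar w')}(x),\qquad f(\Psi_{z\bar w}(x))-T_{z\bar w}f(x).
\]
We have to bound $G(\lambda)$. The iterated integrals of order at most $p$ are bounded by $1$ for $\bar w$ and $\bar w'$, and so, by \eqref{chen}, by $p+1$ for $\bar w*\bar w'$. The map
\[
(z,y)\longmapsto\Psi_{z\bar w}(y)=y+\sum_{1\le|I|\le p}z^{|I|}S^I(\bar w)\,(V_I\id)(y)
\]
and its analogues for $\bar w'$ and $\bar w*\bar w'$ therefore have partial derivatives of orders $1,\dots,p+1$ bounded by $C$ on $[0,1]\times\R^n$. Moreover $T_{z\bar w}f(x)$ is a polynomial of degree at most $p$ in $z$. By the chain rule, $|G^{(p+1)}|\le C$ on $[0,1]$.

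On the other hand, \eqref{lip}--\eqref{split}, applied to $z\bar w$ and $z\bar w'$, show that $G(z)=O(z^{p+1})$ as $z\to0$. The implied constant depends on the paths, but whatever its value we get $G(0)=G'(0)=\dots=G^{(p)}(0)=0$. Taylor's formula now gives $|G(\lambda)|\le C\lambda^{p+1}$.
\end{proof}

Define the truncated error
\[
D(w)=\min\big(1,\|\Phi_w-\Psi_w\|_\infty\big).
\]

\begin{proposition}\label{linear}
For all paths $w$ and $w'$,
\begin{align}
D(w*w')&\le2D(w)+D(w')+C\big(\|w\|^{p+1}+\|w'\|^{p+1}\big),\label{recursion}\\
\|f\circ\Phi_w-T_wf\|_\infty&\le C\big(D(w)+\|w\|^{p+1}\big).\label{test}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{lip} there is a constant $\delta\in(0,1]$ such that $\Lip(\Psi_{w'})\le2$ whenever $\|w'\|\le\delta$. Let $\lambda=\max(\|w\|,\|w'\|)$. If $\lambda>\delta$, then $D(w*w')\le1\le(\lambda/\delta)^{p+1}$. If $\lambda\le\delta$, then \eqref{split} and Lemma \ref{dilation} give
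\[
\|\Phi_{w*w'}-\Psi_{w*w'}\|_\infty\le2\|\Phi_w-\Psi_w\|_\infty+\|\Phi_{w'}-\Psi_{w'}\|_\infty+C\lambda^{p+1}.
\]
Since $a\mapsto\min(1,a)$ is nondecreasing and subadditive on $[0,\infty)$, \eqref{recursion} follows.

As $f$ is bounded and Lipschitz, $\|f\circ\Phi_w-f\circ\Psi_w\|_\infty\le CD(w)$. It remains to see that $\|f\circ\Psi_w-T_wf\|_\infty\le C\|w\|^{p+1}$. For $\|w\|\le1$ this is Lemma \ref{dilation}. For $\|w\|>1$, both $f\circ\Psi_w$ and $T_wf$ are bounded by $C\|w\|^p$.
\end{proof}

We now take expectations.

\begin{theorem}\label{remainder}
If $2^{(p+1)H}>3$, then
\[
\E\,\|f\circ\Phi_{B^{m,t}}-T_{B^{m,t}}f\|_\infty\le Ct^{(p+1)H},\qquad m\ge0,\quad t>0.
\]
\end{theorem}

\begin{proof}
The suprema can be taken over $\mathbb Q^n$, so they are measurable. By Proposition \ref{moments}, $\E\|B^{m,t}\|^{p+1}\le Ct^{(p+1)H}$. Put $r_m(t)=\E D(B^{m,t})$. The segment $B^{0,t}$ has length $|B_t|$, so \eqref{crude} gives $r_0(t)\le Ct^{(p+1)H}$. Applying \eqref{recursion} to the two halves of $B^{m+1,t}$, we get
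\[
r_{m+1}(t)\le3r_m(t/2)+Ct^{(p+1)H}.
\]
By Lemma \ref{halving}, $r_m(t)\le Ct^{(p+1)H}$, and \eqref{test} concludes the proof.
\end{proof}

\begin{proof}[Proof of assertions \textup{(1)}, \textup{(4)} and \textup{(5)} of Theorem \ref{main}]
For each word $I$, the sequence $\E S^I(B^m)$ is bounded by Proposition \ref{moments}. Choose a diagonal subsequence along which each of these sequences converges, and call the limit $\gamma_I$. Since $-B$ has the law of $B$, we have $\gamma_I=0$ when $|I|$ is odd. Define
\[
\Gamma_k^H=\sum_{|I|=2k}\gamma_IV_I.
\]
Then (4) holds, and (5) follows from Proposition \ref{special}.

Take $p\ge2N+1$ so large that $2^{(p+1)H}>3$. By Theorem \ref{remainder} and scaling,
\[
\Big|\E f(\Phi_{B^{m,t}}(x))-\sum_{|I|\le p}t^{|I|H}\,\E\big(S^I(B^m)\big)V_If(x)\Big|\le Ct^{(p+1)H}.
\]
Let $m\to\infty$ along the subsequence. By \eqref{def} and bounded convergence,
\[
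\Big|\mathbf P_tf(x)-\sum_{2k\le p}t^{2kH}\Gamma_k^Hf(x)\Big|\le Ct^{(p+1)H}.
\]
For $t\le1$, the right side and the terms with $k>N$ are bounded by $Ct^{(2N+2)H}$. This proves (1).
\end{proof}

\begin{remark}
Assertion (1) determines the operators $\Gamma_k^H$. They therefore do not depend on the subsequence, and they are the operators of \cite{BC}.
\end{remark}

\section{Expectation of the iterated integrals of order two and four}\label{coefficients}

In this section we only assume $H>\frac14$. The computation follows the plan of \cite[Section 4]{BC}: apply Wick's formula, evaluate two of the three terms, and deduce the third from their sum. The pointwise bounds of Lemma \ref{kernel} replace the use made there of Fernique's theorem and the separate estimates near the diagonal. For integral formulas at every order, see Cass and Ferrucci \cite{CF}.

Let $y$ be one coordinate of $B^m$ and let $h=2^{-m}$. We call the intervals $[jh,(j+1)h]$ \emph{cells}. Put
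\[
v_m(s,u)=\E(y_u-y_s)^2,\qquad\rho_m(s,u)=\E(\dot y_s\dot y_u).
\]
Statements about $\rho_m$ are understood for non-dyadic $s$ and $u$.

\begin{lemma}\label{kernel}
For $0\le s<u\le1$,
\[
v_m(s,u)\le9(u-s)^{2H},\qquad|\rho_m(s,u)|\le16(u-s)^{2H-2}.
\]
As $m\to\infty$, we have $v_m(s,u)\to(u-s)^{2H}$ uniformly, and $\rho_m(s,u)\to H(2H-1)(u-s)^{2H-2}$ pointwise.
\end{lemma}

\begin{proof}
The interpolation error at any time is a convex combination of two increments over intervals of length at most $h$. Hence $|v_m(s,u)^{1/2}-(u-s)^H|\le2h^H$. This gives the convergence of $v_m$, and its bound when $u-s\ge h$. When $u-s<h$, the equality $\|\dot y_r\|_{L^2}=h^{H-1}$ gives $v_m(s,u)^{1/2}\le(u-s)h^{H-1}\le(u-s)^H$.

The same equality gives $|\rho_m|\le h^{2H-2}$, which proves the bound on $\rho_m$ when $u-s\le4h$. When $u-s>4h$, $\rho_m(s,u)$ is the average of
\[
\partial_{s'}\partial_{u'}R(s',u')=H(2H-1)(u'-s')^{2H-2}
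\]
over $s'$ in the cell of $s$ and $u'$ in the cell of $u$. There $|(u'-s')-(u-s)|\le2h<\frac12(u-s)$, and both the bound and the limit follow.
\end{proof}

In view of \eqref{gammam}, the next proposition gives assertions (2) and (3) of Theorem \ref{main}.

\begin{proposition}\label{four}
We have $\E S^{ij}(B^m)=\frac12\delta_{ij}$ and
\[
\E S^{ijkl}(B^m)=a_m\delta_{ij}\delta_{kl}+b_m\delta_{ik}\delta_{jl}+c_m\delta_{il}\delta_{jk},
\]
where
\[
a_m\to\frac H4\beta(2H,2H),\quad
b_m\to\frac H{4(4H-1)}-\frac H4\beta(2H,2H),\quad
c_m\to\frac{2H-1}{8(4H-1)}.
\]
\end{proposition}

\begin{proof}
The first formula follows from $S^{ii}(B^m)=\frac12(B_1^i)^2$ and the independence of the coordinates. The second is Wick's formula for a product of four Gaussian variables. Here $a_m$, $b_m$, $c_m$ are the integrals over $0<u_1<\dots<u_4<1$ of
\[
\rho_m(u_1,u_2)\rho_m(u_3,u_4),\qquad\rho_m(u_1,u_3)\rho_m(u_2,u_4),\qquad\rho_m(u_1,u_4)\rho_m(u_2,u_3),
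\]
respectively. Taking $i=j=k=l$ gives $a_m+b_m+c_m=\E y_1^4/4!=\frac18$. It is therefore enough to find the limits of $c_m$ and $a_m$. In both we integrate out a pair of adjacent variables, using
\[
\int_{s<r<r'<u}\rho_m(r,r')\,dr\,dr'=\tfrac12v_m(s,u).
\]

Since $4H-2>-1$, Lemma \ref{kernel} and dominated convergence give
\begin{align*}
c_m&=\frac12\int_{0<s<u<1}v_m(s,u)\rho_m(s,u)\,ds\,du\\
&\longrightarrow\frac{H(2H-1)}2\int_{0<s<u<1}(u-s)^{4H-2}\,ds\,du=\frac{2H-1}{8(4H-1)}.
\end{align*}

Next put $g_m(u)=\E(\dot y_uy_1)$. Since $\E(\dot y_uy_u)=\frac12\partial_uv_m(0,u)$ and $v_m(0,1)=1$,
\[
a_m=\frac12\int_0^1v_m(0,u)\,\E\big(\dot y_u(y_1-y_u)\big)\,du=\frac12\int_0^1v_m(0,u)g_m(u)\,du-\frac18.
\]
On each cell, $g_m$ is the average of the integrable function
\[
g(u)=\partial_uR(u,1)=H\big(u^{2H-1}+(1-u)^{2H-1}\big).
\]
So $g_m\to g$ in $L^1[0,1]$, while $v_m(0,u)\to u^{2H}$ uniformly. Consequently
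\[
a_m\longrightarrow\frac12\int_0^1u^{2H}g(u)\,du-\frac18=\frac H2\beta(2H+1,2H)=\frac H4\beta(2H,2H).\qedhere
\]
\end{proof}

\begin{corollary}\label{area}
For $i\ne j$, the sequence $\E\big(S^{ij}(B^m)^2\big)$ is bounded.
\end{corollary}

\begin{proof}
Write $(S^{ij})^2$ as a fourfold integral and distinguish the six possible orders of the variables. This gives $(S^{ij})^2=4S^{iijj}+2S^{ijij}$. The expectation is therefore $4a_m+2b_m$, which converges.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Application to invariant measures}

Because the expansion is uniform in $x$, the application given in \cite[Section 5]{BC} follows at once.

\begin{corollary}
Let $H>\frac13$. Let $\mu$ be a probability measure on $\R^n$ such that $\int\mathbf P_tf\,d\mu=\int f\,d\mu$ for all $t>0$ and $f\in\mathcal C_b^\infty$. Then $(\Gamma_k^H)^*\mu=0$ as a distribution, for every $k\ge1$.
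\end{corollary}

\begin{proof}
Integrating assertion (1) against $\mu$ gives $\sum_{k=1}^Nt^{2kH}\int\Gamma_k^Hf\,d\mu=O(t^{(2N+2)H})$ as $t\to0$. Hence every coefficient on the left vanishes.
\end{proof}

\section{Appendix: the range $\frac14<H\le\frac13$}

Baudoin and Coutin expected their theorem to hold for all $H>\frac14$, and this can be deduced from the estimates in \cite{FV,FVbook}. Our proof covers that range after one more variance bound. Here we quote the equivalence of Gaussian moments \cite[Theorem 5.10]{Ja}: if $P$ is a polynomial of degree at most $k$ in jointly Gaussian variables and $q<\infty$, then $\|P\|_{L^q}\le C_{k,q}\|P\|_{L^2}$.

\begin{proposition}
Theorem \ref{main} holds for every $H>\frac14$.
\end{proposition}

\begin{proof}
The stronger assumption $H>\frac13$ was used only for words of length three in Proposition \ref{moments}. By scaling and the equivalence of moments, it suffices to bound $S^{ijk}(w)$ in $L^2$, uniformly in $m$, for $w=B^m$.

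Suppose first that $j\notin\{i,k\}$. Then $S^{ijk}(w)=\int_0^1Y_u\,dw^j_u$, where the process $Y_u=w^i_u(w^k_1-w^k_u)$ is independent of $w^j$. Lemma \ref{kernel}, the Cauchy--Schwarz inequality and Gaussian fourth moments give $\E Y_u^2\le C$ and $\E(Y_u-Y_s)^2\le C|u-s|^{2H}$. Since $2Y_sY_u=Y_s^2+Y_u^2-(Y_u-Y_s)^2$,
\begin{align*}
\E\big(S^{ijk}(w)^2\big)&=\int_{[0,1]^2}\E(Y_sY_u)\,\rho_m(s,u)\,ds\,du\\
&=\int_0^1\E(Y_u^2)\,g_m(u)\,du-\int_{0<s<u<1}\E\big((Y_u-Y_s)^2\big)\rho_m(s,u)\,ds\,du.
\end{align*}
The first term is bounded because $\|g_m\|_{L^1}=1$. The second is bounded by Lemma \ref{kernel}, because $4H-2>-1$.

The remaining words reduce to this case and to shorter words through the identities
\[
6S^{iii}=(S^i)^3,\qquad2S^{iik}=S^iS^{ik}-S^{iki},\qquad2S^{ikk}=S^kS^{ik}-S^{kik}\qquad(i\ne k),
\]
which are again obtained by ordering the variables of integration.
\end{proof}

\end{document}
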